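# Exponential laws and pointwise estimates for ferromagnets on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Glauber dynamics for $N$ ferromagnetically interacting spins at fixed temperature, with arbitrary geometry and arbitrary bounded fields. We prove that an exponentially long hitting time of an increasing set is, generically, exponentially distributed. It depends on the initial configuration only through the probability of an almost immediate hit. No information on the free energy landscape is used. For all attractive spin systems, reversible or not, we reduce these properties to the stability of the magnetization. This gives the exponential law for the Ising model in a weak random field on any expander, at all but countably many temperatures of the ordered phase.

## 1. Introduction

### 1.1. The problem

Metastability means more than slowness. While a metastable process waits for its transition, it forgets where it started and how long it has waited. The transition time is then exponential, and its mean does not depend on the microscopic initial condition. The second property is particularly important in the potential theoretic approach [4, 5]. Its basic formula,

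$$\mathbb E_{\nu_A}\tau_B=\frac1{\operatorname{cap}(A,B)}\sum_\sigma\mu(\sigma)h_{A,B}(\sigma),\tag{1.1}$$

gives the mean hitting time of $B$ only for one special initial law $\nu_A$ on $A$.

For spin systems, this loss of memory has been established mainly in three circumstances.

1. The process, or an exact lumping of it, keeps returning to one point [6, 18]. See [8] for a general criterion.
2. There is an approximate lumping onto finitely many order parameters. Bianchi, Bovier and Ioffe [3] obtained pointwise estimates in this case by coupling, and proved the exponential law for the random field Curie–Weiss model.
3. Relaxation inside the metastable phase can be shown to be much faster than escape. Examples are the contact process [17], the planar Ising model in a vanishing field [11], and Ising models on tori and random regular graphs [12, 19]. For random regular graphs in zero field, [10] covers the whole ordered phase.

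Each of these arguments starts from detailed knowledge of the metastable state. For a ferromagnet on a general graph, or with inhomogeneous fields, such knowledge is out of reach.

We show that, on exponential time scales, monotonicity makes it unnecessary. From [3] we take the idea that a coupling attempt with exponentially small chance of success is good enough if it can be repeated often. For ordered configurations, the Hamming distance is a difference of magnetizations, so one scalar decides whether the attempts succeed. The remaining obstruction is a tie between two equally deep wells with different magnetizations. We show that such ties are exceptional, without locating either well.

Section 2 treats the equilibrium Ising model on expanders. Section 3 contains the coupling and its first consequences. Section 4 derives the exponential law from the stability of the magnetization, and Section 5 shows that this stability is generic.

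### 1.2. Setting

Let $\mathcal S=\{-1,1\}^N$ carry the coordinatewise order, with extremal elements $\boxminus$ and $\boxplus$. Let $m(\sigma)$ be the fraction of plus spins in $\sigma$. Time is continuous, and spin $i$ is set to $\pm1$ at a rate $c_i^\pm(\sigma)$ that does not depend on $\sigma_i$. For some $K\ge1$ we assume:

**(A.1)** Each $c_i^+$ is increasing and each $c_i^-$ is decreasing.

**(A.2)** For each $i$, $\min c_i^++\min c_i^-\ge 1/K$. If $\sigma,\sigma'$ differ at one site, then $\sum_{i,\pm}|c_i^\pm(\sigma)-c_i^\pm(\sigma')|\le K$.

Our main examples are reversible. For $U:\mathcal S\to\mathbb R$, let $\nabla_iU$ be the increment of $U$ when $\sigma_i$ goes from $-1$ to $+1$. We call $U$ a *ferromagnet with constant $L$* if, pointwise and for all $j$,

$$|\nabla_jU|\le L,\qquad \nabla_i\nabla_jU\ge0\quad(i\ne j),\qquad \sum_{i\neq j}\nabla_i\nabla_jU\le L .$$

This includes $U=\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i$ for all $J_{ij}\ge 0$ with bounded row sums and all bounded $h_i$. The Gibbs measure is $\mu\propto e^U$, and we use the heat-bath rates $c_i^\pm=(1+e^{\mp\nabla_iU})^{-1}$.

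Then (A.1) and (A.2) hold with $K=1+e^L$. They still hold, with the same $K$, for $U+hNm$ and any $h\in\mathbb R$. We write $\mu^h\propto e^{U+hNm}$ and $\bar m(h)=\mu^h(m)$.

Throughout, $B$ is a nonempty increasing set, $\tau$ is its hitting time, and

$$T=\mathbb E_\boxminus\tau=\max_\sigma\mathbb E_\sigma\tau .$$

To a rate $\theta>0$ we associate the number

$$\delta=\delta(\theta)=\frac{\theta}{2\log(2K^2)} .$$

### 1.3. Main results

The exponential law cannot hold for every ferromagnet. Take two identical, uncoupled Curie–Weiss models in a small positive field, and wait until both have reached the plus phase. The limit law is that of the maximum of two exponential variables. Our main theorem says that all such examples are destroyed by the perturbation

$$U_u=U+uN(1-m)^p .$$

**Theorem 1.1.** *Given $L,\theta>0$, there are $p,N_0\in\mathbb N$ and $C<\infty$ with the following property. Let $N\ge N_0$, let $U$ be a ferromagnet with constant $L$, let $B$ be increasing, and let $e^{-\theta N/4}\le\varepsilon\le1$. Then there is a set $\mathcal U$ of Lebesgue measure at most $CN^{-1}\log(N/\varepsilon)$ such that, for every $u\in[0,p^{-2}]\setminus\mathcal U$, the dynamics of $U_u$ satisfies either $T<e^{\theta N}$, or*

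$$\sup_{t\ge\varepsilon^{1/4}}\Big|\mathbb P_\sigma(\tau>tT)-\frac{\mathbb E_\sigma\tau}{T}\,e^{-t}\Big|\le C\varepsilon^{1/4}\tag{1.2}$$

*for every $\sigma\in\mathcal S$.*

For $\sigma=\boxminus$, (1.2) is the exponential law. For $t=\varepsilon^{1/4}$ it is the pointwise estimate

$$\frac{\mathbb E_\sigma\tau}{T}=\mathbb P_\sigma(\tau>\varepsilon^{1/4}T)+O(\varepsilon^{1/4}).$$

Thus, if an early visit to $B$ is unlikely from each point of a set $A$, then (1.1) is asymptotically the mean hitting time from *each* point of $A$.

**Remark.** The perturbation can be very small. Take $\varepsilon=1/N$ and $u$ uniform in $[0,N^{-1}\log^2N]$. Then $u\notin\mathcal U$ with probability tending to one, while $|U_u-U|\le\log^2N$. Generic perturbations are familiar from spin glasses [13], and the bound on $\mathcal U$ is analogous to Wegner's estimate [21].

Behind Theorem 1.1 is a criterion that needs neither a perturbation nor reversibility.

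**Theorem 1.2.** *Assume (A.1), (A.2), $e^{\theta N}\le T<\infty$ and $e^{-\theta N/2}\le\varepsilon\le1$. Suppose that, for some $a\in\mathbb R$,*

$$\mathbb E_\boxminus\int_0^\tau\mathbf 1\{m(X_t)\notin[a,a+\delta]\}\,dt\le\varepsilon T.\tag{1.3}$$

*Then (1.2) holds, with an absolute constant $C$, for $\sigma=\boxminus$ and for every $\sigma$ such that $\mathbb E_\sigma\int_0^\tau\mathbf 1\{m(X_t)>a+\delta\}\,dt\le\varepsilon T$.*

The window in (1.3) does not shrink with $N$, so a coarse macroscopic estimate suffices. The same coupling constrains every slowly mixing ferromagnet. Let $t_{\rm mix}$ be the worst-case total variation mixing time at level $1/4$, and let $t_{\rm rel}$ be the inverse spectral gap.

**Theorem 1.3.** *Let $U$ be a ferromagnet with constant $L$ and $t_{\rm mix}>e^{\theta N}$.*

*(i) If $N\ge N_0(L,\theta)$, then $t_{\rm mix}\le C(L,\theta)\,t_{\rm rel}$.*

*(ii) If $\gamma>0$ and $N\ge N_0(L,\theta,\gamma)$, then $\bar m(h+3\gamma)-\bar m(h)>\delta/2$ for some $h\in\mathbb R$.*

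Part (i) excludes cutoff on exponential time scales, as was known for the Curie–Weiss model [7]. By (ii), every limit of the equilibrium magnetization curves has a jump. So exponentially slow mixing forces a first order transition at some uniform field.

Finally we treat a class of unperturbed models. An *expander sequence* consists of graphs on $N\to\infty$ vertices, with degrees at most $\Delta$, in which every set $A$ of at most $N/2$ vertices has at least $\iota|A|$ boundary edges. Here $\Delta$ and $\iota>0$ are fixed. Let

$$U=\beta\sum_{i\sim j}\sigma_i\sigma_j+\sum_ih_i\sigma_i,\qquad B=\{m\ge1/2\}.$$

**Theorem 1.4.** *Every expander sequence has a subsequence for which there are $\beta_c<\infty$ and a countable set $\mathcal N$ such that the following holds.*

*(i) If $\beta<\beta_c$ and $h_i\equiv0$, then $t_{\rm mix}\le e^{o(N)}$.*

*(ii) If $\beta>\beta_c$ and $\beta\notin\mathcal N$, there is $c>0$ such that, for large $N$, all fields with $\max_i|h_i|\le c$ and all $\sigma$ with $m(\sigma)\le c$, we have $T\ge e^{cN}$ and*

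$$\Big|\frac{\mathbb E_\sigma\tau}T-1\Big|+\sup_{t\ge0}\big|\mathbb P_\sigma(\tau>tT)-e^{-t}\big|\le e^{-cN}.$$

The graphs need not be random, transitive or locally tree-like. Every realization of a weak bounded random field is allowed.

**Remark.** We do not compute $T$, and we do not treat times of surface order, as on $\mathbb Z^d$. Unlike [3], we need a monotone target. We leave open whether independent random fields alone can replace the perturbation in the exponential law from $\boxminus$.

## 2. The Ising model on expanders

Let $\mu_0$ be the zero-field Gibbs measure at inverse temperature $\beta$. We need one equilibrium estimate. Its proof adapts the sprinkling argument of Alon, Benjamini and Stacey [1].

**Lemma 2.1.** *Along a subsequence there is a nondecreasing function $\rho(\beta)\ge 0$, positive for large $\beta$, with the following property. If $\rho$ is continuous at $\beta$ and $\alpha>0$, then for some $c>0$ and large $N$,*

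$$\mu_0\big(\big||2m-1|-\rho(\beta)\big|>\alpha\big)\le e^{-cN}.$$

*Proof.* Let $\phi_\beta$ be the random-cluster measure with $q=2$ and edge parameter $y=1-e^{-2\beta}$. Giving its clusters independent uniform signs produces $\mu_0$. Let $Z_k$ be the fraction of vertices in clusters of size at least $k$.

Pass to a subsequence along which $\phi_\beta(Z_k)$ converges for all $k$ and all rational $\beta>0$. Set

$$\rho(\beta)=\sup_{\beta'\in\mathbb Q\cap(0,\beta)}\ \inf_k\ \lim_N\phi_{\beta'}(Z_k).$$

The measure $\phi_\beta$ dominates percolation with parameter $\tanh\beta$. Hence $1-\phi_\beta(Z_k)\le\sum_{n\ge1}(e\Delta)^n(1-\tanh\beta)^{\iota n}$ for $N\ge2k$, and $\rho(\beta)>0$ for large $\beta$.

Fix a continuity point $\beta$ and write $\rho=\rho(\beta)$. Choose rationals $\beta_1<\beta_2<\beta<\beta_3$ such that, for all large $k$ and then large $N$,

$$\phi_{\beta_1}(Z_k)\ge\rho-2\alpha,\qquad \phi_{\beta_3}(Z_k)\le\rho+2\alpha .$$

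For a nonempty increasing event $\mathcal A$, the Grimmett–Piza inequality [15, Section 2.5] states that

$$\frac d{dy}\log\phi(\mathcal A)\ge\frac{\phi(\operatorname{dist}(\cdot,\mathcal A))}{y(1-y)},$$

where dist is the Hamming distance. For decreasing events the same bound holds for $-\frac d{dy}\log\phi(\mathcal A)$. One edge changes $Z_k$ by at most $2k/N$. Integrating over $[\beta_1,\beta_2]$ and over $[\beta,\beta_3]$ therefore gives

$$\phi_{\beta_2}(Z_k<\rho-3\alpha)\le e^{-cN},\qquad\phi_\beta(Z_k>\rho+3\alpha)\le e^{-cN}.\tag{2.1}$$

Given all other edges, an edge is open with probability $y$ if its ends are connected, and $\tanh\beta$ otherwise. Both numbers increase strictly with $\beta$. Revealing edges one by one, we can thus couple $\omega\sim\phi_\beta$ and $\omega'\sim\phi_{\beta_2}$ so that $\omega\supset\omega'\cup\xi$. Here $\xi$ is a percolation independent of $\omega'$, with parameter $s=s(\beta_2,\beta)>0$.

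Split the clusters of $\omega'$ of size at least $k$ into two groups, each with at least $\alpha N$ vertices. There are at most $2^{N/k}$ such splittings. By expansion and Menger's theorem, the two groups are joined by at least $\iota\alpha N$ edge-disjoint paths. At least $\iota\alpha N/2$ of these have length at most $\Delta/(\iota\alpha)$. So the probability that $\xi$ fails to join the groups of some splitting is at most

$$2^{N/k}\exp\big(-s^{\Delta/(\iota\alpha)}\iota\alpha N/2\big),$$

which is exponentially small if $k$ is large.

Outside this event and those in (2.1), the largest cluster of $\omega$ has between $(\rho-6\alpha)N$ and $(\rho+3\alpha)N$ vertices. The other clusters of size at least $k$ then cover at most $9\alpha N$ vertices. By Hoeffding's inequality, the clusters of size less than $k$ contribute at most $\alpha N$ to $|\sum_i\sigma_i|$, except with probability $2e^{-\alpha^2N/(2k)}$. This proves the claim with $16\alpha$ in place of $\alpha$. ∎

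We let $\beta_c=\inf\{\beta:\rho(\beta)>0\}$, and we let $\mathcal N$ be the set of discontinuities of $\rho$.

## 3. The coupling

### 3.1. Ordered copies cannot stay close without merging

We use the standard monotone coupling [16]. For each site $i$ and each sign, take a Poisson process of unit intensity on $\mathbb R\times[0,\infty)$. A point $(t,v)$ sets spin $i$ to that sign in every copy whose current rate $c_i^\pm$ is at least $v$. By (A.1) the order is preserved, and copies that meet stay together. The same construction shows that raising the fields of a ferromagnet raises the process.

**Lemma 3.1.** *Under (A.1) and (A.2), any coupled copies with $X_0\le Y_0$ satisfy*

$$\mathbb E\int_0^\infty\mathbf 1\{0<m(Y_t)-m(X_t)\le\delta\}\,dt\le2e^{\theta N/2}.$$

*Proof.* The number of disagreements is $D_t=N(m(Y_t)-m(X_t))$. A disagreement at $i$ disappears at rate $c_i^+(X_t)+c_i^-(Y_t)\ge1/K$. New disagreements appear at total rate at most $\sum_{i,\pm}|c_i^\pm(X_t)-c_i^\pm(Y_t)|\le KD_t$.

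Let $r=1/(2K^2)$. When $D_t=D\ge1$, the drift of $r^{D_t}$ is at least

$$Dr^{D-1}(1-r)\big(K^{-1}-Kr\big)\ge r^D/2 .$$

Since $0\le r^{D_t}\le1$, Dynkin's formula gives $\mathbb E\int_0^\infty r^{D_t}\mathbf 1\{D_t>0\}\,dt\le2$. Finally, $r^{-\delta N}=e^{\theta N/2}$. ∎

### 3.2. Relaxation along a continuous magnetization curve

We now raise the field in small steps and apply Lemma 3.1 at each step. A monotone comparison along an annealing schedule is also used in [10].

**Proposition 3.2.** *Let $U$ be a ferromagnet with constant $L$, and let $\theta,\gamma>0$. Suppose that*

$$\bar m(h+\gamma)-\bar m(h-2\gamma)\le\delta/2\qquad\text{for all }h\le0.$$

*Then, for large $N$, the copy from $\boxminus$ and a stationary copy agree at time $e^{\theta N}$ with probability at least $1-e^{-cN}$. The constant $c>0$ and the threshold for $N$ depend only on $L,\theta,\gamma$.*

*Proof.* We have $\log\mu^h(e^{\pm\gamma Nm})=N\int_h^{h\pm\gamma}\bar m$, and $\bar m$ is increasing. By Chebyshev's inequality, each of the events

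$$\{m>\bar m(h+\gamma)+\delta/4\},\qquad\{m<\bar m(h-\gamma)-\delta/4\}$$

has $\mu^h$-probability at most $e^{-\gamma\delta N/4}$.

Since $\bar m(h)\le e^{L+h}$, we can fix $J=J(L,\theta,\gamma)$ with $\bar m(\gamma-J\gamma)\le\delta/2$. Put $s=e^{\theta N}/(J+1)$ and $g_j=(j-J)\gamma$ for $0\le j\le J$. Let $X^j$ and $Y^j$ be the copy from $\boxminus$ and the stationary copy for $U+g_jNm$. Let $\varepsilon_j$ be the probability that they differ at time $(j+1)s$, and put $\varepsilon_{-1}=0$.

Take $t\in[js,(j+1)s]$. If $j\ge1$, then $X^j\ge X^{j-1}$. So, except with probability $\varepsilon_{j-1}+2e^{-\gamma\delta N/4}$,

$$\bar m(g_j-2\gamma)-\delta/4\le m(X^j_t)\le m(Y_t^j)\le\bar m(g_j+\gamma)+\delta/4 .$$

In that case $m(Y_t^j)-m(X_t^j)\le\delta$. For $j=0$ the same conclusion follows from $m\ge0$ and the choice of $J$. Averaging over $t$ and using Lemma 3.1,

$$\varepsilon_j\le\varepsilon_{j-1}+2e^{-\gamma\delta N/4}+2e^{\theta N/2}/s .$$

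Hence $\varepsilon_J$ is exponentially small. ∎

### 3.3. Proof of Theorem 1.3

If the conclusion of (ii) fails, Proposition 3.2 applies to $U(\sigma)$ and to $U(-\sigma)$. The copies from $\boxminus$ and $\boxplus$ then agree at time $e^{\theta N}$ with probability above $3/4$. This contradicts $t_{\rm mix}>e^{\theta N}$.

For (i), let $J=\lceil128/\delta\rceil$, $s=3^{-J}t_{\rm mix}$ and $t_j=3^js$. For $0\le j\le J$, start $X^j$ from $\boxminus$ and $Y^j$ from $\boxplus$ at time $-t_j$. At all times $r\ge0$,

$$X_r^0\le\dots\le X_r^J\le Y_r^J\le\dots\le Y_r^0 .$$

At most $1/\delta$ consecutive pairs in this chain differ in $m$ by more than $\delta$. Average over $j<J$ and $r\in[0,s]$, and apply Lemma 3.1. For large $N$ we find $j$ and $r$ with

$$\mathbb P\big(X^j_r\ne X_r^{j+1}\text{ or }Y_r^j\ne Y_r^{j+1}\big)\le\frac1{\delta J}+\frac{4e^{\theta N/2}}s\le\frac1{64}.$$

Put $t=t_j+r$, so that $s\le t\le2t_j<t_{\rm mix}$. Let $A$ be the set of $\sigma$ such that the copies from $\boxminus$ and $\sigma$ agree after time $t$ with probability at least $7/8$. This set is decreasing.

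Write $P_t$ for the transition kernel. The law of $X^{j+1}$ at time $-t_j$ is $P_{2t_j}(\boxminus,\cdot)$, so Markov's inequality gives $P_{2t_j}(\boxminus,A)\ge7/8$. The law of the copy from $\boxminus$ increases stochastically in time, so also $P_t(\boxminus,A)\ge7/8$. Hence $P_t(\sigma,A)\ge3/4$ for all $\sigma\in A$.

The same holds for the set $A'$ defined with $\boxplus$ in place of $\boxminus$. A common point of $A$ and $A'$ would imply $t_{\rm mix}\le t$. So the sets are disjoint, and we may assume $\mu(A)\le1/2$. By reversibility,

$$\tfrac34\le\frac{\mu(\mathbf 1_AP_t\mathbf 1_A)}{\mu(A)}\le\mu(A)+(1-\mu(A))e^{-t/t_{\rm rel}}\le\tfrac12+\tfrac12e^{-t/t_{\rm rel}} .$$

Thus $t\le t_{\rm rel}$, and $t_{\rm mix}\le3^Jt_{\rm rel}$. ∎

## 4. Renewal and the exponential law

Let $Gg(\sigma)=\mathbb E_\sigma\int_0^\tau g(X_t)\,dt$ be the Green operator, and write $\mathbf 1_A$ also for multiplication by the indicator of $A$. Kac's moment formula [9] reads

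$$\mathbb E_\sigma\Big(\int_0^\tau\mathbf 1_A(X_t)\,dt\Big)^n=n!\,(G\mathbf 1_A)^n1(\sigma).\tag{4.1}$$

In particular, $\mathbb E_\sigma\tau^n\le n!\,T^n$.

### 4.1. Proof of Theorem 1.2

Put $s=\varepsilon^{1/4}$ and $\Phi(t)=\mathbb P_\boxminus(\tau>tT)$.

**Step 1: the coupling time.** Couple $X$, started from $\boxminus$, with $Y$, started from a law $\nu$. Their hitting times of $B$ satisfy $\tau^Y\le\tau$. Let $\zeta$ be the minimum of $\tau^Y$ and the meeting time, and let $\mathcal C=\{X_\zeta=Y_\zeta\}$. Then $\tau^Y=\tau$ on $\mathcal C$, and $\tau^Y=\zeta$ off $\mathcal C$.

For $t<\zeta$, either $m(X_t)<a$, or $m(Y_t)>a+\delta$, or $0<m(Y_t)-m(X_t)\le\delta$. Since $e^{\theta N/2}\le\varepsilon T$, Lemma 3.1 and (1.3) give

$$\mathbb E\zeta\le3\varepsilon T+\mathbb E_\nu\int_0^\tau\mathbf 1\{m(X_t)>a+\delta\}\,dt.\tag{4.2}$$

**Step 2: the exponential law.** The exponential distribution is characterized by being equal to its own stationary residual lifetime. We use this quantitatively, as in [20]. Take for $\nu$ the normalized occupation measure $\nu(A)=G\mathbf 1_A(\boxminus)/T$. By the Markov property,

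$$\Psi(t):=\mathbb P_\nu(\tau>tT)=\int_t^\infty\Phi(v)\,dv .$$

The last term in (4.2) equals $T^{-1}\mathbb E_\boxminus\int_0^\tau t\,\mathbf 1\{m(X_t)>a+\delta\}\,dt$. By Cauchy–Schwarz this is at most

$$T^{-1}(\mathbb E_\boxminus\tau^3/3)^{1/2}(\varepsilon T)^{1/2}\le\sqrt{2\varepsilon}\,T .$$

So $\mathbb E\zeta\le5s^2T$, and for all $t\ge 0$,

$$|\Phi(t)-\Psi(t)|\le\mathbb P(\mathcal C^c)\le\mathbb P(\zeta>sT)+1-\Psi(s)\le6s .$$

Now $\Psi(0)=1$ and $(e^t\Psi)'=e^t(\Psi-\Phi)$. Hence $|\Psi(t)-e^{-t}|\le6s$, and

$$\sup_{t\ge0}|\Phi(t)-e^{-t}|\le12s.\tag{4.3}$$

**Step 3: other starting points.** Let $\nu$ be the point mass at a configuration $\sigma$ as in the theorem. Then $\mathbb E\zeta\le4\varepsilon T$. Put $v=G1\le T$. The strong Markov property gives

$$T=\mathbb E\zeta+\mathbb Ev(X_\zeta),\qquad\mathbb E_\sigma\tau=\mathbb E\zeta+\mathbb E[v(X_\zeta);\mathcal C].$$

Therefore

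$$0\le\mathbb E_\sigma\tau-T\,\mathbb P(\mathcal C)\le\mathbb E\zeta\le 4\varepsilon T.\tag{4.4}$$

From any configuration, $\tau$ is stochastically smaller than from $\boxminus$. So for $t\ge s$ and $\mathcal D\in\{\mathcal C,\mathcal C^c\}$,

$$\mathbb P(\mathcal D,\ \tau>tT)\le\mathbb P(\zeta>sT)+\mathbb P(\mathcal D)\Phi(t-s)\le\mathbb P(\mathcal D)e^{-t}+17s .$$

The two left-hand sides add up to $\Phi(t)\ge e^{-t}-12s$. Hence $\mathbb P(\mathcal C,\ \tau>tT)=\mathbb P(\mathcal C)e^{-t}+O(s)$. This probability differs from $\mathbb P_\sigma(\tau>tT)$ by at most $\mathbb P(\zeta>sT)\le4s$. Together with (4.4), this is (1.2). ∎

### 4.2. Proof of Theorem 1.4

Here $\bar m$ refers to the zero-field model. By the GHS inequality [14], $\bar m$ is concave on $[0,\infty)$. By symmetry, $\bar m(-h)=1-\bar m(h)$. We take $L=4\beta\Delta+2$, which is valid whenever $\max_i|h_i|\le1$.

Let $\beta<\beta_c$ and $\theta>0$. By Lemma 2.1, $m$ is exponentially concentrated at $1/2$ under $\mu_0$. So for small $\gamma$ and large $N$,

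$$\sup_h\,[\bar m(h+3\gamma)-\bar m(h)]\le2\bar m(3\gamma)-1\le\delta/2 .$$

Theorem 1.3(ii) gives $t_{\rm mix}\le e^{\theta N}$, which proves (i).

Now let $\beta>\beta_c$ with $\beta\notin\mathcal N$. Put $a_0=(1-\rho(\beta))/2$ and fix $b\in(a_0,1/2)$. By Lemma 2.1 we can choose first $\theta>0$, and then $c_1\in(0,\theta]$, such that, with $I=[a_0-\delta/2,a_0+\delta/2]$,

$$\mu_0(b\le m\le1/2)\le e^{-3\theta N},\qquad\mu_0(m<1/2,\ m\notin I)\le e^{-2c_1N}.$$

Let $\max_i|h_i|\le\kappa$ and $m(\sigma)\le\kappa$, where $0<\kappa<1/2-b$ is small. The Gibbs measure $\mu$ lies between $e^{-2\kappa N}\mu_0$ and $e^{2\kappa N}\mu_0$. Let $X$ start from $\boxminus$. Below, $c>0$ may change from line to line.

**Step 1: an upper copy.** Start $Y$ from $\sigma\vee\xi$, where $\xi$ has law $\mu_0(\cdot\mid m<b)$. Then $Y_0\notin B$, and the law of $Y_0$ is at most $3(1+e^L)^{\kappa N}\mu_0$. Since $\mu$ is invariant, the law of $Y_t$ is at most $e^{c_1N}\mu_0$ for all $t$, provided $\kappa$ is small. The total jump rate is at most $N$, and $B$ is entered from $\{b\le m<1/2\}$. Therefore

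$$\mathbb P(\tau^Y\le t)\le tNe^{-2\theta N},\qquad\mathbb P\big(m(Y_t)<1/2,\ m(Y_t)\notin I\big)\le e^{-c_1N}.\tag{4.5}$$

In particular, $T\ge e^{2\theta N}/(2N)$.

**Step 2: a lower bound on $X$.** The process $X$ dominates the copy from $\boxminus$ in the uniform field $h_i\equiv-\kappa$, whose magnetization curve is $\bar m(\cdot-2\kappa)$. By convexity, $\bar m$ has slope at most $1/\kappa$ on $(-\infty,-\kappa]$. So Proposition 3.2 applies to this copy, with $\theta/2$ in place of $\theta$ and a small $\gamma$. Its equilibrium measure is at most $e^{2\kappa N}\mu_0$. Hence

$$\mathbb P\big(m(X_t)<a_0-\delta/2\big)\le e^{-cN}\qquad\text{for }t\ge e^{\theta N/2}.\tag{4.6}$$

**Step 3: conclusion.** Let $s=e^{\theta N}$ and $\mathcal F=\{\tau^Y\le s\}\cup\{X_s\ne Y_s\}$. Average over $t\in[s/2,s]$ and use (4.5), (4.6) and Lemma 3.1. This gives $\mathbb P(\mathcal F)\le e^{-cN}$. By (4.5) and $\mathbb E\tau^2\le2T^2$, for $t\ge s$,

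$$\mathbb P\big(\tau>t,\ m(X_t)\notin I\big)\le\min\big(e^{-cN},\,2T^2/t^2\big).$$

Integrating, and using $s/T\le2Ne^{-\theta N}$, we obtain (1.3) with an exponentially small $\varepsilon$. Now (4.3) gives the exponential law from $\boxminus$.

The copy from $\sigma$ lies between $X$ and $Y$. Off $\mathcal F$ it therefore hits $B$ at the same time as $X$. The two laws thus differ by at most $\mathbb P(\mathcal F)$, and the two means by at most $\mathbb E[\tau;\mathcal F]\le T\sqrt{2\mathbb P(\mathcal F)}$. ∎

## 5. Generic ferromagnets

We now prove Theorem 1.1. We may assume $\boxminus\notin B$.

Put $\psi(x)=(1-x)^p$. The first differences of $N\psi(m)$ lie in $[-p,0]$, and its mixed second differences lie in $[0,p^2/N]$. So for $0\le u\le p^{-2}$, $U_u$ is a ferromagnet with constant $L+1$. We define $\delta$ with $K=1+e^{L+1}$. It does not depend on $p$.

Choose $k\ge 2$ so large that $\eta=1/k$ satisfies $2\eta\le\delta$ and, for large $N$,

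$$2\ell\,e^{(L+1)\ell}\,V_\ell\le e^{\theta N/4},\qquad\ell=\lceil\eta N\rceil.\tag{5.1}$$

Here $V_\ell$ is the cardinality of a Hamming ball of radius $\ell$. Then choose $p\ge2$ with $(1-\eta)^p\le1/4$. This ensures

$$\psi(x')\le\psi(x)/4\qquad\text{whenever }0\le x\text{ and }x+\eta\le x'\le1.\tag{5.2}$$

### 5.1. A variational substitute for the depth of a well

Let $w=e^{U_u}$. An edge $e$ of the hypercube has endpoints $e^-<e^+$ and conductance

$$\mathsf c(e)=\big(w(e^-)^{-1}+w(e^+)^{-1}\big)^{-1}.$$

Note that

$$0\le\partial_u\log\mathsf c(e)\le N\psi(m(e^-)).\tag{5.3}$$

Put $d_ef=f(e^-)-f(e^+)$ and $\mathcal E(f)=\sum_e\mathsf c(e)(d_ef)^2$. For $A\subset\mathcal S$ define

$$\Gamma_u(A)=\max\Big\{\frac{\sum_{\sigma\in A}w(\sigma)f(\sigma)^2}{\mathcal E(f)}:\ f|_B=0,\ f\ne0\Big\}.$$

This is the largest eigenvalue of $\mathbf 1_AG\mathbf 1_A$, which is self-adjoint and positive semidefinite on $\ell^2(w)$.

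**Lemma 5.1.** *For a constant $C_1=C_1(L)\geq 1$,*

$$\Gamma_u(A)\le\max_\sigma\,\mathbb E_\sigma\int_0^\tau\mathbf 1_A(X_t)\,dt\le C_1N\,\Gamma_u(A).$$

*Proof.* The first inequality bounds an eigenvalue by the largest row sum. For the second, the strong Markov property lets us assume $\sigma\in A\setminus B$. By (4.1), the $N$th moment of the occupation time is at most $N!\,\Gamma_u(A)^N\mu(\sigma)^{-1/2}$. Since $\mu(\sigma)\ge(2e^{L+1})^{-N}$, Jensen's inequality finishes the proof. ∎

### 5.2. Low wells deepen faster than high wells

Conductances increase with $u$, and $\psi$ is decreasing. So for $u\le u'$,

$$\Gamma_{u'}(m>x)\le e^{(u'-u)N\psi(x)}\,\Gamma_u(m>x).\tag{5.4}$$

The next lemma is a bound in the opposite direction for $\{m\le x\}$. It holds because the bottleneck of a deep well lies at a macroscopic distance above the well.

**Lemma 5.2.** *Let $0\le x\le1$ and let $N$ be large. At every $u\in[0,p^{-2})$ with $\Gamma_u(m\le x)\ge e^{\theta N/2}$, the lower right derivative of $\log\Gamma_u(m\le x)$ is at least*

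$$N\big(\tfrac34\psi(x)-e^{-\theta N/8}\big).$$

*Proof.* Write $A=\{m\le x\}$ and $\Gamma=\Gamma_u(A)$.

**Step 1: a monotone maximizer.** Since $B$ is increasing, the coupling shows that $G$ preserves nonnegative decreasing functions. So does multiplication by $\mathbf 1_A$.

The functions $\Gamma^{-n}(\mathbf 1_AG\mathbf 1_A)^n1$ converge to the projection $g$ of $1$ onto the top eigenspace. By Perron–Frobenius this eigenspace contains a nonzero nonnegative vector, so $g\ne0$. Let $f$ be the positive multiple of $Gg$ with $\sum_Awf^2=1$. Then $f$ is nonnegative, decreasing and zero on $B$. With $\mathcal L$ the generator,

$$-\mathcal Lf=\Gamma^{-1}\mathbf 1_Af\ \text{ on }B^c,\qquad\mathcal E(f)=\Gamma^{-1}.$$

Keep $f$ as a test function while $u$ increases. By (5.3), the lower right derivative is at least

$$N\Big(\sum_{\sigma\in A}w(\sigma)f(\sigma)^2\,\psi(m(\sigma))-\sum_e\Gamma\,\mathsf c(e)(d_ef)^2\,\psi(m(e^-))\Big).\tag{5.5}$$

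Both sums are averages with respect to probability measures, which we now couple.

**Step 2: increasing paths.** We represent the current by random paths, as in [2]. The current $\mathsf c(e)d_ef\ge0$ flows from $e^-$ to $e^+$. Its net outflow at $\sigma\notin B$ is $\Gamma^{-1}w(\sigma)f(\sigma)\mathbf 1_A(\sigma)$.

This flow is acyclic. It is therefore a superposition, with weights $\alpha(\gamma)>0$, of increasing paths $\gamma=(\gamma_0,\gamma_1,\dots)$ from $A\setminus B$ to $B$. The paths that start at $\sigma$ have total weight equal to the net outflow at $\sigma$.

Choose $\gamma$ with probability $\Gamma\alpha(\gamma)f(\gamma_0)$. Then choose an edge $e$ of $\gamma$ with probability $d_ef/f(\gamma_0)$. The point $\gamma_0$ has law $wf^2\mathbf 1_A$, and the edge $e$ has law $\Gamma\,\mathsf c(e)(d_ef)^2$. So (5.5) equals

$$N\,\mathbf E\big[\psi(m(\gamma_0))-\psi(m(e^-))\big].$$

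**Step 3: the chosen edge is far from the start.** Let $\pi$ be the probability that $e$ is one of the first $\ell$ edges of $\gamma$. Then $\pi=\mathbf E[1-f(\gamma_\ell)/f(\gamma_0)]$, where $\gamma_\ell$ means the endpoint if $\gamma$ is shorter. By Cauchy–Schwarz,

$$\pi^2\le\sum_\sigma w(\sigma)\max_{\operatorname{dist}(\sigma,\sigma')\le\ell}\big(f(\sigma)-f(\sigma')\big)^2 .$$

The maximum is at most $\ell\sum_e(d_ef)^2$, where the sum runs over the edges in the ball of radius $\ell$ around $\sigma$. For these edges, $w(\sigma)\le2e^{(L+1)\ell}\mathsf c(e)$. Each edge lies in at most $V_\ell$ such balls. By (5.1),

$$\pi^2\le e^{\theta N/4}\,\mathcal E(f)\le e^{-\theta N/4}.$$

If $e$ is not among the first $\ell$ edges, then $m(e^-)\ge m(\gamma_0)+\eta$. In that case (5.2) gives $\psi(m(e^-))\le\psi(m(\gamma_0))/4$. Since $\psi\le1$ and $\psi(m(\gamma_0))\ge\psi(x)$, the lemma follows. ∎

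### 5.3. Proof of Theorem 1.1

Let $R=\log(2C_1N/\varepsilon)$, so that $R\le\theta N/2$ for large $N$. Put $x_j=j\eta$. For $0\le j\le k-2$, define

$$F_j(u)=\log\Gamma_u(m\le x_j),\qquad H_j(u)=\log\Gamma_u(m>x_{j+1}),$$

and let the set of ties be

$$\mathcal U_j=\{u\in[0,p^{-2}]:\ F_j(u)\ge\theta N/2,\ |F_j(u)-H_j(u)|\le R\}.$$

If $\{m>x_{j+1}\}\subset B$, then $H_j=-\infty$ and $\mathcal U_j$ is empty. Otherwise both functions are continuous.

**Step 1: ties are rare.** We have $\psi(x_j)\ge\eta^p$. By Lemma 5.2, for large $N$, $F_j$ keeps increasing once it has reached $\theta N/2$. So $\{F_j\ge\theta N/2\}$ is an interval. On this interval, by Lemma 5.2, (5.4) and (5.2), the difference $F_j-H_j$ increases at rate at least

$$N\big(\tfrac34\psi(x_j)-e^{-\theta N/8}-\tfrac14\psi(x_j)\big)\ge N\eta^p/4 .$$

Hence $\mathcal U=\bigcup_j\mathcal U_j$ has measure at most $8kR/(N\eta^p)\le CN^{-1}\log(N/\varepsilon)$.

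**Step 2: without ties, the magnetization is stable.** Let $u\notin\mathcal U$ and $T\ge e^{\theta N}$. By Lemma 5.1, $\Gamma_u(\mathcal S)\ge T/(C_1N)>e^{-R}T$. So there is a smallest $j\in\{0,\dots,k\}$ with $\Gamma_u(m\le x_j)>e^{-R}T$. We claim that

$$\Gamma_u(m\le x_{j-1})\le e^{-R}T,\qquad\Gamma_u(m>x_{j+1})\le e^{-R}T.\tag{5.6}$$

The first bound holds by minimality, the set being empty if $j=0$. The second set is empty if $j\ge k-1$.

If $j\le k-2$, then $F_j>\log T-R\ge\theta N/2$. By Lemma 5.1, both $F_j$ and $H_j$ are at most $\log T$, and in particular $H_j<F_j+R$. As $u\notin\mathcal U_j$, we must have $H_j<F_j-R\le\log T-R$. This proves (5.6).

By (5.6) and Lemma 5.1, for every $\sigma\in\mathcal S$,

$$\mathbb E_\sigma\int_0^\tau\mathbf 1\{m(X_t)\notin[x_{j-1},x_{j+1}]\}\,dt\le2C_1Ne^{-R}T=\varepsilon T .$$

The interval has length $2\eta\le\delta$. Theorem 1.2, with $a=x_{j-1}$, now gives (1.2) for every $\sigma$. ∎

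## References

1. N. Alon, I. Benjamini and A. Stacey. Percolation on finite graphs and isoperimetric inequalities. *Ann. Probab.* 32 (2004).
2. K. A. Berman and M. H. Konsowa. Random paths and cuts, electrical networks, and reversible Markov chains. *SIAM J. Discrete Math.* 3 (1990).
3. A. Bianchi, A. Bovier and D. Ioffe. Pointwise estimates and exponential laws in metastable systems via coupling methods. *Ann. Probab.* 40 (2012), 339–371.
4. A. Bovier, M. Eckhoff, V. Gayrard and M. Klein. Metastability and low lying spectra in reversible Markov chains. *Comm. Math. Phys.* 228 (2002).
5. A. Bovier and F. den Hollander. *Metastability: A Potential-Theoretic Approach.* Springer, 2015.
6. M. Cassandro, A. Galves, E. Olivieri and M. E. Vares. Metastable behavior of stochastic dynamics: a pathwise approach. *J. Stat. Phys.* 35 (1984).
7. J. Ding, E. Lubetzky and Y. Peres. The mixing time evolution of Glauber dynamics for the mean-field Ising model. *Comm. Math. Phys.* 289 (2009).
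8. R. Fernández, F. Manzo, F. R. Nardi and E. Scoppola. Asymptotically exponential hitting times and metastability: a pathwise approach without reversibility. *Electron. J. Probab.* 20 (2015).
9. P. J. Fitzsimmons and J. Pitman. Kac's moment formula and the Feynman–Kac formula for additive functionals of a Markov process. *Stochastic Process. Appl.* 79 (1999).
10. A. Galanis and D. Štefankovič. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416.
11. A. Gaudillière, P. Milanesi and M. E. Vares. Asymptotic exponential law for the transition time to equilibrium of the metastable kinetic Ising model with vanishing magnetic field. *J. Stat. Phys.* 179 (2020).
12. R. Gheissari and A. Sinclair. Low-temperature Ising dynamics with random initializations. *Ann. Appl. Probab.* 33 (2023).
13. S. Ghirlanda and F. Guerra. General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. *J. Phys. A* 31 (1998).
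14. R. B. Griffiths, C. A. Hurst and S. Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. *J. Math. Phys.* 11 (1970).
15. G. Grimmett. *The Random-Cluster Model.* Springer, 2006.
16. T. M. Liggett. *Interacting Particle Systems.* Springer, 1985.
17. T. S. Mountford. A metastable result for the finite multidimensional contact process. *Canad. Math. Bull.* 36 (1993).
18. E. Olivieri and M. E. Vares. *Large Deviations and Metastability.* Cambridge Univ. Press, 2005.
19. V. Paliy and Y. Sohn. Rapid mixing within a phase for Ising models. arXiv:2610.23777.
20. E. Peköz and A. Röllin. New rates for exponential approximation and the theorems of Rényi and Yaglom. *Ann. Probab.* 39 (2011).
21. F. Wegner. Bounds on the density of states in disordered systems. *Z. Phys. B* 44 (1981).
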